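\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Double covers and speed]
      {Double covers and the speed of random walks on solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Brieussel's theorem that every number in
$[\frac12,1]$ is the upper speed exponent of a random walk on a solvable
group, including his estimates on the oscillations of the speed. It rests on
a general inequality between the speeds on a group and on a double cover of it.
\end{abstract}

\maketitle

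\section{Introduction}

The speed of a random walk $(Z_n)$ on a group is the function
$n\mapsto\E|Z_n|$, and its upper exponent is $\limsup\log\E|Z_n|/\log n$. In
this paper, step distributions are symmetric, their support is finite and
generates the group, and $|\cdot|$ is the word length with respect to this
support. A group is $d$-solvable if its derived length is at most $d$.

On an infinite group the speed is at most linear and at least of order
$\sqrt n$ (Lee--Peres \cite{LP}). Both extremes occur among lamplighter groups
(see Kaimanovich--Vershik \cite{KV}). The exponents $1-2^{-i}$ were found on
iterated wreath products by Erschler \cite{E}, and all exponents in
$[\frac34,1)$ on permutational wreath products by Amir--Vir\'ag \cite{AV}.
Brieussel \cite{B} filled the remaining gap, and did so with solvable groups.
Our purpose is to give a simple proof of his result.

\begin{theorem}[Brieussel]\label{speed}
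Every $\lambda\in[\frac12,1]$ is the upper speed exponent of a random walk on
a finitely generated solvable group.

Moreover, let $i\geq1$ be an integer, $\theta=1-2^{-i}$,
$\theta<\lambda\leq1-2^{-(i+1)}$ and $\e(n)\to\infty$. Then some random walk
on a finitely generated $(i+2)$-solvable group satisfies
\begin{enumerate}
\item $n^\theta\leq\E|Z_n|\leq n^\lambda$ for all large $n$,
\item $\E|Z_n|\geq n^\lambda/\e(n)$ for infinitely many $n$,
\item $\E|Z_n|\leq\e(n)n^\theta$ for infinitely many $n$.
\end{enumerate}
The same holds for $\lambda=\theta$, with multiplicative constants in
\textup{(1)}.
\end{theorem}

The constants for $\lambda=\theta$ are implicit in \cite{B} and cannot be
removed (Remark \ref{endpoint}). We derive Theorem \ref{speed} from the
following sharper form of the case $i=1$.

\begin{theorem}\label{main}
Let $f$ be a positive non-decreasing function with $f(n)/\sqrt n\to\infty$ and
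$f(n)/n\to0$. There is a simple random walk on a finitely generated
$3$-solvable group such that
\begin{enumerate}
\item $\sqrt n\leq\E|Z_n|\leq f(n)$ for all large $n$,
\item $\E|Z_n|\geq f(n)/6$ for infinitely many $n$,
\item $\E|Z_n|\leq5\sqrt n$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

The choices $f(n)=n^\lambda$ and $f(n)=n/\log(n+2)$, together with the group
$\Z$, give the first assertion of Theorem \ref{speed} with a uniform bound on
the derived length.

\begin{corollary}\label{cor}
Every $\lambda\in[\frac12,1]$ is the upper speed exponent of a simple random
walk on a $3$-solvable group.
\end{corollary}

The construction of \cite{B} was developed by Brieussel--Zheng \cite{BZ}. By
estimating the word metric of diagonal products and the traverse times of the
walk on $\Z$, they prescribe the speed up to constants at \emph{all} times,
which our argument does not do. Their solvable examples are $4$-solvable in
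general, and $3$-solvable for exponents up to $\frac34$.

The general plan of our proof is that of \cite{B}, which has precursors in
Erschler \cite{E2} and Kassabov--Pak \cite{KP}. One starts from a diffusive
lamplighter group and takes successive diagonal products with finite groups.
Each of them is invisible at small scales, and is tuned by an intermediate
value argument so that the speed nearly reaches $f$. The main difficulty in
\cite{B} is the continuity estimate needed for this tuning: doubling the order
of a dihedral lamp group multiplies the speed by a bounded factor. It is proved
there by analysing a travelling salesman problem.

The new point here is that a continuity estimate holds for \emph{any}
extension of \emph{any} group with kernel of order two, by a stopping time
argument of a few lines (Lemma \ref{double}). Every finite $2$-group is reached
from the trivial group by such extensions. So we only need finite $2$-groups on
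which the walk is too fast, and we need to know nothing about the geometry of
the intermediate groups. As in \cite{BZ}, we use finite groups in which the
speed is linear for a long time, and this treats all exponents at once.

Section \ref{s2} compares the speed on a group and on its coverings. Section
\ref{s3} describes the diffusive group and the fast finite groups. The theorems
are proved in Section \ref{s4}. Theorem \ref{main} uses only textbook facts.
Erschler's examples \cite{E} enter at the very end, as direct factors which
provide the lower envelope $n^\theta$.

\section{Coverings of marked groups}\label{s2}

\subsection{Speed in a quotient}

Let $\Phi$ be a group with a finite symmetric generating set $S$, and let $Z_n$
be a product of $n$ independent uniform elements of $S$. We describe a marked
quotient of $\Phi$ by its kernel $N$, so that the diagonal products of \cite{B}
become intersections. The word length and the speed in $\Phi/N$ are
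\[
|g|_N=\min\{|h|:h\in gN\},\qquad \ell_N(n)=\E|Z_n|_N.
\]

\begin{lemma}\label{basic}
Let $N'\subset N$ be normal subgroups of $\Phi$.
\begin{enumerate}
\item We have $|g|_N\leq|g|_{N'}$ for all $g$, hence $\ell_N\leq\ell_{N'}$.
\item If $N/N'$ is finite, then $|g|_{N'}\leq|g|_N+\max_{z\in N}|z|_{N'}$ for
all $g$.
\item If $N'$ contains all elements of $N$ of length at most $2r$, then
$\ell_{N'}(n)=\ell_N(n)$ for $n\leq r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point (1) is clear. Write $g=hz$ with $z\in N$ and $|h|=|g|_N$. Then
$|g|_{N'}\leq|g|_N+|z|_{N'}$, which gives (2). If $|g|\leq r$, then
$|z|\leq2r$, so $|z|_{N'}=0$ under the assumption of (3).
\end{proof}

\subsection{Double covers}

A double cover adds at most a constant $D$ to lengths. We have no control on
$D$, but the walk only pays this cost once it has already travelled a distance
about $D/2$ in the quotient. The stopping time below is used as in the
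classical maximal inequality of Ottaviani.

\begin{lemma}\label{double}
Let $N'\subset N$ be normal subgroups of $\Phi$ with $[N:N']=2$. Then for all
$n$,
\[
\ell_{N'}(n)\leq5\max_{j\leq n}\ell_N(j)+1.
\]
\end{lemma}

\begin{proof}
Pick $z\in N\setminus N'$ and set $D=|z|_{N'}$ and $r=\lfloor D/2\rfloor$. For
every $g$ we have $|g|_N=\min(|g|_{N'},|gz|_{N'})$ and
$|gz|_{N'}\geq D-|g|_{N'}$. Therefore $|g|_N=|g|_{N'}$ whenever
$|g|_{N'}\leq r$.

Let $T$ be the first time $j\leq n$ at which $|Z_j|_{N'}=r$, with $T=n$ if
there is none. Lengths change by at most one at each step, so
$|Z_T|_{N'}\leq r$, and thus $|Z_T|_{N'}=|Z_T|_N$. If $T=n$, this reads
$|Z_n|_{N'}=|Z_n|_N$. If $T<n$, then $D\leq2r+1=2|Z_T|_N+1$, and
$|Z_n|_{N'}\leq|Z_n|_N+D$ by Lemma \ref{basic}(2). In both cases
\[
|Z_n|_{N'}\leq|Z_n|_N+2|Z_T|_N+1\leq3|Z_n|_N+2|Z_T^{-1}Z_n|_N+1.
\]
Given $T=j$, the increment $Z_T^{-1}Z_n$ has the law of $Z_{n-j}$. The lemma
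follows by taking expectations.
\end{proof}

\section{Slow and fast lamplighter groups}\label{s3}

As in \cite{B,E}, the wreath product with base $B$ and lamps in $A$ is written
$B\wr A$. From now on we take
\[
A=\langle a\rangle\times\langle b\rangle\simeq(\Z/2\Z)^2,\qquad
\Phi=A*\langle t\rangle,\qquad S=\{ut^{\pm1}u':u,u'\in A\},
\]
where $t$ has infinite order. We put $a_x=t^xat^{-x}$ and $b_x=t^xbt^{-x}$.

\subsection{A diffusive group}

Let $N_0$ be the kernel of the map $\Phi\to\Z\wr A$ which sends $t$ to the
shift and $A$ to the lamp at $0$. This map is injective on $S$, and the image
of $Z_n$ is the usual switch-walk-switch random walk. For any normal subgroup
$N\subset N_0$, the induced walk on $\Phi/N$ is thus a simple random walk, and
$\ell_N(1)=1$. The next estimate is standard.

\begin{lemma}\label{slow}
We have
$1<\liminf\ell_{N_0}(n)/\sqrt n\leq\limsup\ell_{N_0}(n)/\sqrt n<5$.
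\end{lemma}

\begin{proof}
Let $R_n$ be the number of sites visited up to time $n\geq1$ by the projection
of the walk to $\Z$. The reflection principle gives the classical estimate
$\E R_n\sim\sqrt{8n/\pi}$. The lamplighter can produce the image of $Z_n$ by
going to the leftmost visited site, then to the rightmost one, then to the
final position. Hence $|Z_n|_{N_0}\leq3R_n$. On the other hand, given the
projection, each visited site carries a non-trivial lamp with probability
$\frac34$, and a word of length $q$ lights at most $q+1$ lamps. So
$\frac34\E R_n-1\leq\ell_{N_0}(n)\leq3\E R_n$. Finally,
$\frac43<\sqrt{8/\pi}<\frac53$.
\end{proof}

\subsection{Fast finite $2$-groups}

Following an idea of \cite{B}, we keep the relations $[a_x,b_y]=e$ for nearby
sites only. The speed is then bounded from below by counting lamps over a
transient base, an argument which goes back to \cite{KV} (see \cite{AV,BE} for
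permutational wreath products).

\begin{lemma}\label{fast}
For each $k\geq1$ there is $c_k>0$ with the following property. For every
$n\geq1$, there is a normal subgroup $M$ of $\Phi$ such that
\begin{enumerate}
\item $\Phi/M$ is a finite $3$-solvable $2$-group,
\item $M$ contains all elements of $N_0$ of length at most $k$,
\item $\ell_M(n)\geq c_kn$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m>2n$ be a power of $2$. Consider the group
$Q=\Z/m\Z\wr\langle a\rangle$, generated by $a$ and the shift $t$, and its
subgroup $K=\langle a_x:|x|\leq k\rangle$, which has order at most $2^{2k+1}$.
Let
\[
P=(\Z/2\Z)^{Q/K}\rtimes Q,
\]
where $Q$ permutes the left cosets of $K$. Send $a$ and $t$ to the generators
of $Q$, and $b$ to the lamp $\delta_K$ at the coset $K$. Since $aK=K$, the
images of $a$ and $b$ commute, so this defines a homomorphism $\Phi\to P$. Let
$M$ be its kernel. Point (1) holds because $Q$ is a finite metabelian
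$2$-group.

Let $g\in N_0$ be a product of at most $k$ elements of $S$. Moving the powers
of $t$ to the right, we write $g$ as a word in the letters $a_x,b_x$, with $x$
in an interval of diameter at most $k$. As $g$ is trivial in $\Z\wr A$, no
power of $t$ remains and each letter occurs an even number of times. In $P$ the
$a_x$ commute with each other, and so do the $b_y$. Moreover $a_x$ commutes
with $b_y$ when $|x-y|\leq k$, because then $a_{x-y}\in K$. All these elements
are involutions, so $g$ is trivial in $P$. This is (2).

For (3), first consider the image of the walk in $\Z\wr\langle a\rangle$,
where $b$ is sent to $e$. It is a simple random walk whose generating set
contains $t$ and $at$. These two elements generate a free semigroup, as the
exponents in $a^{\alpha_1}t\cdots a^{\alpha_q}t$ can be read on the lamps. The
Cayley graph therefore contains an infinite binary tree, and it is transient by
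Rayleigh's monotonicity principle \cite[Chapter 2]{LyP}. Let $p>0$ be the
probability of never returning to $e$. Each time $j$ is the last visit to the
current position with probability $p$, so the expected number of points visited
up to time $n$ is at least $pn$. As $m>2n$, the natural map
$\Z\wr\langle a\rangle\to Q$ is injective on the ball of radius $n$. Denoting
by $Y_j$ the image of $Z_j$ in $Q$, we get
\[
\E\,\#\{Y_0K,\dots,Y_nK\}\geq pn/|K|.
\]

Write the $j$th step as
$b^{\beta_j}(a^{\alpha_j}t^{\pm1}a^{\alpha'_j})b^{\beta'_j}$. The exponents
$\beta_j,\beta'_j$ are independent fair bits, independent of the process $Y$.
The lamp configuration of the image of $Z_n$ in $P$ is
\[
\sum_{j=1}^n\left(\beta_j\delta_{Y_{j-1}K}+\beta'_j\delta_{Y_jK}\right).
\]
Given $Y$, each coset in $\{Y_0K,\dots,Y_nK\}$ is thus lit with probability
$\frac12$. A generator changes at most two lamps, so
$\ell_M(n)\geq pn/(4|K|)$. This gives (3) with $c_k=2^{-2k-3}p$.
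\end{proof}

\section{Proof of Theorems \ref{speed} and \ref{main}}\label{s4}

\subsection{One oscillation}

Let $f$ be as in Theorem \ref{main}. By Lemma \ref{slow}, we can fix $n_0\geq1$
such that $\ell_{N_0}(n)\leq f(n)$ for all $n\geq n_0$. Call a normal subgroup
$N$ of $\Phi$ \emph{admissible} if it is a subgroup of finite index of $N_0$,
the group $\Phi/N$ is $3$-solvable, and
\begin{equation}\label{below}
\ell_N(n)\leq f(n)\quad\text{for all }n\geq n_0.\tag{$*$}
\end{equation}
In particular $N_0$ is admissible.

\begin{proposition}\label{step}
Let $N$ be admissible and $r\geq1$ an integer. There exist an admissible
subgroup $N'\subset N$, containing all elements of $N$ of length at most $2r$,
and a time $j\geq f(r)/6$ such that $\ell_{N'}(j)\geq f(j)/6$.
\end{proposition}

\begin{proof}
As $f$ is sublinear, there is $n\geq n_0$ with $c_{2r}n>f(n)$. Let $M$ be given
by Lemma \ref{fast} for $k=2r$ and this $n$. Since $\Phi/M$ is a finite
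$2$-group, there is a chain
\[
\Phi=M_0\supset M_1\supset\dots\supset M_q=M
\]
of normal subgroups of $\Phi$, each of index two in the previous one. Every
$N\cap M_h$ has finite index in $N_0$ and contains the elements of $N$ of
length at most $2r$. The group $\Phi/(N\cap M_h)$ embeds in
$\Phi/N\times\Phi/M_h$, so it is $3$-solvable.

Condition \eqref{below} holds for $N\cap M_0=N$. It fails for $N\cap M_q$,
because $\ell_{N\cap M}(n)\geq\ell_M(n)>f(n)$. So for some $h$ it holds for
$N'=N\cap M_h$, which is then admissible, and fails for $N''=N\cap M_{h+1}$.
These two groups are distinct, hence $[N':N'']=2$.

Take $n'\geq n_0$ with $\ell_{N''}(n')>f(n')$. By Lemma \ref{basic}(3), the
functions $\ell_{N''}$ and $\ell_N$ agree up to time $r$, so $n'>r$. Let $j$
maximize $\ell_{N'}$ on $\{1,\dots,n'\}$. Then $\ell_{N'}(j)\geq1$, and Lemma
\ref{double} gives
\[
f(n')<\ell_{N''}(n')\leq6\,\ell_{N'}(j)\leq6j.
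\]
Both $f(j)$ and $f(r)$ are at most $f(n')$, which concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Starting from $N_0$, we construct admissible subgroups
$N_0\supset N_1\supset\cdots$ and integers $r_0<r_1<\cdots$. Given $N_s$, the
difference $\ell_{N_s}-\ell_{N_0}$ is bounded by Lemma \ref{basic}(2). By Lemma
\ref{slow} we can choose $r_s\geq1$, larger than the previous ones, with
$\ell_{N_s}(r_s)\leq5\sqrt{r_s}$. (Finite kernels are used in the same way by
Erschler--Zheng \cite{EZ}.) Proposition \ref{step}, applied to $N_s$ and $r_s$,
provides $N_{s+1}$ and a time $j_s\geq f(r_s)/6$. Note that $j_s\to\infty$.

Let $N=\bigcap_sN_s$. The group $\Phi/N$ embeds in $\prod_s\Phi/N_s$, so it is
$3$-solvable. The elements of $N_s$ of length at most $2r_s$ survive all later
steps and belong to $N$. By Lemma \ref{basic}(3),
\[
\ell_N(n)=\ell_{N_s}(n)\quad\text{for }n\leq r_s.
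\]
It follows that $\ell_N(n)\leq f(n)$ for all $n\geq n_0$, and that
$\ell_N(r_s)\leq5\sqrt{r_s}$ for all $s$. Finally, Lemma \ref{basic}(1) gives
$\ell_N(j_s)\geq\ell_{N_{s+1}}(j_s)\geq f(j_s)/6$ for all $s$, and
$\ell_N(n)\geq\ell_{N_0}(n)\geq\sqrt n$ for large $n$. \qed

\subsection{Proof of Theorem \ref{speed}}

The first assertion is contained in Corollary \ref{cor}. For the second, let
$W_1=\Z$ and $W_{i+1}=\Z\wr W_i$, so that $W=W_i$ is $i$-solvable. By Erschler
\cite[Theorem 1]{E}, there are a simple random walk on $W$ and constants
$c,C>0$ such that its speed satisfies
\[
cn^\theta\leq\ell_W(n)\leq Cn^\theta,\qquad\theta=1-2^{-i}.
\]
This settles the case $\lambda=\theta$. For $\lambda>\theta$, let $\Delta$ be
the group of Theorem \ref{main} for $f(n)=n^\lambda$, and let $\ell_\Delta$ be
its speed. If $i=1$, the group $\Delta$ has all the required properties.

Assume $i\geq2$, so that $\frac12<\theta<1$. Choose an integer $d\geq2$ with
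$(d-1)cd^{-\theta}>1$. The group $G=\Delta\times W^{d-1}$ is
$\max(3,i)$-solvable. Consider the walk on $G$ which at each time picks one of
the $d$ factors uniformly and makes a step in it. The word length in $G$ is the
sum of the lengths of the coordinates. At time $n$, the number $B$ of steps
made in a given factor is binomial with parameters $n$ and $1/d$, so
$\E|B-m|\leq\sqrt n+1$, where $m=\lfloor n/d\rfloor$. Speed functions are
$1$-Lipschitz, hence the speed on $G$ is
\[
\ell_G(n)=\ell_\Delta(m)+(d-1)\ell_W(m)+O(\sqrt n).
\]
By the choice of $d$, there is a constant $C'$ such that for all large $n$
\[
\ell_\Delta(m)+n^\theta\leq\ell_G(n)\leq\ell_\Delta(m)+C'n^\theta.
\]
As $\ell_\Delta(m)\leq(n/2)^\lambda$ for large $n$ and $\theta<\lambda$, we
obtain (1). Taking $n=dm$, with $m$ as in point (2) or (3) of Theorem
\ref{main}, we see that each of the inequalities $\ell_G(n)\geq n^\lambda/(6d)$
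and $\ell_G(n)\leq(5+C')n^\theta$ holds infinitely often. Since
$\e(n)\to\infty$, they imply (2) and (3). \qed

\begin{remark}\label{endpoint}
For $\lambda=\theta$, point (1) of Theorem \ref{speed} without constants would
say that $\E|Z_n|=n^{1-2^{-i}}$ for all large $n$. No random walk has this
property. Indeed, $\E|Z_n|$ lies in the field generated over $\mathbb Q$ by the
finitely many weights of the step distribution. This field would contain
$\sqrt p$ for all large primes $p$, whereas the algebraic numbers in a finitely
generated field form a finite extension of $\mathbb Q$.
\end{remark}

\begin{thebibliography}{LyP}

\bibitem[AV]{AV} G. Amir and B. Vir\'ag, \emph{Speed exponents of random walks
on groups}, Int. Math. Res. Not. IMRN (2017), no. 9, 2567--2598.

\bibitem[BE]{BE} L. Bartholdi and A. Erschler, \emph{Poisson--Furstenberg
boundary and growth of groups}, Probab. Theory Related Fields 168 (2017),
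347--372.

\bibitem[B]{B} J. Brieussel, \emph{About the speed of random walks on solvable
groups}, arXiv:1505.03294.

\bibitem[BZ]{BZ} J. Brieussel and T. Zheng, \emph{Speed of random walks,
isoperimetry and compression of finitely generated groups}, Ann. of Math. 193
(2021), 1--105.

\bibitem[E1]{E} A. Erschler, \emph{On the asymptotics of drift}, J. Math. Sci.
121 (2004), 2437--2440; arXiv:math/0101031.

\bibitem[E2]{E2} A. Erschler, \emph{Piecewise automatic groups}, Duke Math. J.
134 (2006), 591--613.

\bibitem[EZ]{EZ} A. Erschler and T. Zheng, \emph{Lacunary small groups and
their subgroups}, arXiv:2612.05993.

\bibitem[KV]{KV} V. A. Kaimanovich and A. M. Vershik, \emph{Random walks on
discrete groups: boundary and entropy}, Ann. Probab. 11 (1983), 457--490.

\bibitem[KP]{KP} M. Kassabov and I. Pak, \emph{Groups of oscillating
intermediate growth}, Ann. of Math. 177 (2013), 1113--1145.

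\bibitem[LP]{LP} J. R. Lee and Y. Peres, \emph{Harmonic maps on amenable graphs
and a diffusive lower bound for random walks}, Ann. Probab. 41 (2013),
3392--3419.

\bibitem[LyP]{LyP} R. Lyons and Y. Peres, \emph{Probability on Trees and
Networks}, Cambridge University Press, 2016.

\end{thebibliography}

\end{document}
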